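\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem*{theoremA}{Theorem 3A}
\newtheorem*{theoremB}{Theorem 3B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{remark*}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\dv}{{\rm div\,}}
\newcommand{\curl}{{\rm curl\,}}
\DeclareMathOperator*{\osc}{osc}

\begin{document}

\title[Smooth steady states of turbulence models]{Smooth steady states of Kolmogorov's and Prandtl's models of turbulence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the stationary Reynolds-averaged Navier--Stokes equations in dimension three, closed by Kolmogorov's two-equation model or by Prandtl's one-equation model. The eddy viscosity is not truncated, and the data and the closure constants may be of any size. We obtain:

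(1) an interior $W^{2,2}$ estimate for the Stokes system with unbounded viscosity $\nu$, if $\nabla\log\nu$ has form-bound less than $4$;

(2) interior smoothness of all weak solutions of both models;

(3) existence of a solution to the no-slip problem that is smooth up to the boundary, if the eddy viscosity carries a wall damping factor;

(4) existence of a solution to the no-slip problem that is smooth in the interior, if there is no wall damping.
\end{abstract}

\maketitle

\section{Introduction and main results}

\noindent\textbf{1.~}This paper concerns the existence and regularity of solutions to the system
\begin{equation}
\label{sys}
\begin{aligned}
-\nabla\cdot(2\nu Du)+u\cdot\nabla u+\nabla p&=f,\qquad \dv u=0,\\
-\nabla\cdot(\mu_1\nabla k)+u\cdot\nabla k+\beta_1\omega k^{2-s}&=2(\nu_T+\iota\nu_0)|Du|^2,\\
-\nabla\cdot(\mu_2\nabla\omega)+u\cdot\nabla\omega+\beta_2\omega^2&=0
\end{aligned}
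\end{equation}
in a domain $\Omega\subset\mathbb R^3$, where $Du=\frac12(\nabla u+\nabla u^T)$ and
\begin{equation}
\label{visc}
\nu_T=\chi\frac{k^s}{\omega},\qquad \nu=\nu_0+\nu_T,\qquad \mu_i=\nu_i+\sigma_i\nu_T\quad(i=1,2).
\end{equation}
The unknowns are the mean velocity $u$, the pressure $p$, the turbulent kinetic energy $k\geq0$ and the frequency $\omega>0$. The functions $f$, $\chi>0$ and $\beta_1\geq0$ are given and smooth in $\Omega$. The constants are subject only to
$$
0<s\leq1,\qquad \nu_0,\nu_1,\nu_2,\sigma_1,\sigma_2>0,\qquad \beta_2\geq0,\qquad 0\leq\iota\leq1.
$$

For $s=1$, $\iota=0$, $\chi=1$ this is Kolmogorov's model \cite{K}, with molecular viscosity included. For $s=\frac12$, $\beta_2=0$, $\omega\equiv1$ it is Prandtl's model \cite{P}. For $\iota=1$, $\beta_1=\beta_2=0$, $\omega\equiv1$ it describes an incompressible heat-conducting fluid with viscous heating, whose viscosity and conductivity grow like the power $s$ of the temperature $k$.

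By Leray's theorem \cite{Le}, the stationary Navier--Stokes equations with the no-slip condition have a smooth solution for every smooth force. We ask whether this remains true after a turbulence closure is added. The energy identity places the right-hand side of the equation for $k$ only in $L^1$. This bound is supercritical: it is compatible with singularities $|u|^2\sim k\sim|x|^{-\tau}$ for all $\tau<\frac1{1+s}$. So the viscosity is a priori unbounded and discontinuous. Moreover, $u$ solves a system, for which there is neither a maximum principle nor a De Giorgi--Nash theorem.

We show that, for data of any size,

\smallskip

1) weak solutions of \eqref{sys} have no interior singularities;

\smallskip

2) the no-slip problem has a solution in $C^\infty(\bar\Omega)$ if $\chi$ vanishes at the wall like a power, greater than $s$, of the distance;

\smallskip

3) the no-slip problem has a solution in $C^\infty(\Omega)$ if $\chi>0$ on $\bar\Omega$, in particular if $\chi=1$.

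\medskip

\noindent\textbf{2.~}We write $\langle h\rangle=\int h\,dx$ and $\langle h,g\rangle=\langle h\cdot g\rangle$. The norm in $L^q$ is $\|\cdot\|_q$, and $B_r=B(0,r)$. Two notions are needed for the statements.

\begin{definition*}
Let $B$ be a ball. A vector field $b\in L^2_\loc(B)$ belongs to the class $\mathbf F_\delta(B)$ of form-bounded fields if, for some $c_\delta\geq0$,
$$
\|b\zeta\|_2^2\leq\delta\|\nabla\zeta\|_2^2+c_\delta\|\zeta\|_2^2,\qquad\zeta\in C_c^\infty(B).
$$
\end{definition*}

For example, if $\theta$ is positive and superharmonic, then $\nabla\log\theta^\gamma\in\mathbf F_{4\gamma^2}(B)$. Thus the condition $\nabla\log\nu\in\mathbf F_\delta(B)$ does not make $\nu$ bounded or continuous.

\begin{definition*}
A triple $(u,k,\omega)$ with $k\geq0$, $\omega>0$ is a weak solution of \eqref{sys} in $\Omega$ if

(\textit{i}) $u,\omega\in W^{1,2}_\loc$, $\omega^{\pm1}\in L^\infty_\loc$ and $\nu(|Du|^2+|\nabla\omega|^2)\in L^1_\loc$;

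(\textit{ii}) $k\in W^{1,1}_\loc$ and $\mu_1\nabla k\in L^q_\loc$ for all $q<\frac32$;

(\textit{iii}) \eqref{sys} holds in the sense of distributions, for some distribution $p$;

(\textit{iv}) for every $n\geq1$, the truncation $k_n=k\wedge n$ is in $W^{1,2}_\loc$ and
$$
-\nabla\cdot(\mu_1\nabla k_n)+u\cdot\nabla k_n+Vk_n\geq0,\qquad V:=\beta_1\omega k^{1-s}.
$$
\end{definition*}

Conditions (\textit{ii}) and (\textit{iv}) are the usual properties of renormalized solutions of equations with non-negative $L^1$ data, cf.\,\cite{BG}. Condition (\textit{iv}) follows from (\textit{iii}) if $k\in W^{1,2}_\loc\cap L^\infty_\loc$.

\medskip

\noindent\textbf{3.~}Our first result is linear.

\begin{theorem}[Stokes system]
\label{thm1}
Let $B'\Subset B$ be balls in $\mathbb R^3$. Let $\nu,v,f,u,p$ be smooth in $B$ and satisfy
\begin{equation}
\label{oseen}
-\nabla\cdot(2\nu Du)+v\cdot\nabla u+\nabla p=f,\qquad\dv u=0.
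\end{equation}
Assume that $\nu\geq\nu_0>0$ and
$$
\nabla\log\nu\in\mathbf F_\delta(B)\quad\text{for some }\delta<4.
$$
Then
$$
\|\sqrt\nu\,\nabla^2u\|_{L^2(B')}+\|\sqrt\nu\,\nabla u\|_{L^6(B')}\leq C\big(\|\sqrt\nu\,\nabla u\|_{L^1(B)}+\|f\|_{L^2(B)}\big),
$$
where $C$ depends only on $B$, $B'$, $\nu_0$, $\delta$, $c_\delta$ and a bound on $\|v\|_{L^6(B)}$.
\end{theorem}

The viscosity produced by \eqref{sys} turns out to satisfy this hypothesis on small balls, whatever the data. This leads to the main regularity result.

\begin{theorem}[Interior regularity]
\label{thm2}
Every weak solution of \eqref{sys} is $C^\infty$ in $\Omega$. Either $k>0$ everywhere in $\Omega$, or $k\equiv0$.
\end{theorem}

In the next two theorems $\Omega$ is bounded and has $C^\infty$ boundary, the functions $f,\chi,\beta_1,k_b,\omega_b$ are in $C^\infty(\bar\Omega)$, and $\omega_b>0$ on $\bar\Omega$. We impose
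\begin{equation}
\label{bc}
u=0,\qquad k=k_b,\qquad\omega=\omega_b\qquad\text{on }\partial\Omega.
\end{equation}
Put $d(x)={\rm dist}(x,\partial\Omega)$.

\begin{theoremA}[Classical solutions]
Assume that

{\rm(\textit{1})} $k_b>0$ on $\bar\Omega$;

{\rm(\textit{2})} there are constants $m>s$ and $C_0$ such that
\begin{equation}
\tag{W}
\label{wall}
0<\chi\leq C_0d^m,\qquad|\nabla\chi|\leq C_0\chi/d\qquad\text{in }\Omega.
\end{equation}

Then \eqref{sys}, \eqref{bc} has a solution $(u,p,k,\omega)\in C^\infty(\bar\Omega)$ with $k,\omega>0$ on $\bar\Omega$.
\end{theoremA}

\begin{theoremB}[No wall damping]
Assume that $\chi>0$ and $k_b\geq0$ on $\bar\Omega$. Then \eqref{sys} has a solution $(u,p,k,\omega)\in C^\infty(\Omega)$ with $\nu|Du|^2\in L^1(\Omega)$ and $\omega^{\pm1}\in L^\infty(\Omega)$, which satisfies \eqref{bc} in the sense that
$$
u,\ \omega-\omega_b\in W^{1,2}_0(\Omega),\qquad k-k_b\in W_0^{1,q}(\Omega)\quad\text{for all }q<\tfrac32.
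$$
\end{theoremB}

\begin{remark*}
1. Condition \eqref{wall} holds for every $s$ if, near the wall, $\chi$ is a factor of van Driest type, $\chi=(1-e^{-d/A})^2$ (see \cite{W}). For $s=\frac12$ it also holds if $\chi$ is proportional to $d$ near the wall, as is Prandtl's mixing length.

2. If $k_b\not\equiv0$ on $\partial\Omega$, then $k>0$ in Theorem 3B, so the solution is not a laminar one. If $\beta_2=0$ and $\omega_b=1$, both constructions give $\omega\equiv1$, i.e.\,a solution of the one-equation model.

3. We do not prove regularity up to the boundary in Theorem 3B. We also do not treat the later $k$-$\omega$ models \cite{W}, which have a production term in the equation for $\omega$.
\end{remark*}

\medskip

\noindent\textbf{4.~Existing results.}

a) For the stationary one-equation model with bounded eddy viscosities, weak solutions were constructed by Lewandowski \cite{L}; see also the monograph \cite{CL}. For heat-conducting fluids see Naumann \cite{Na}.

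b) Unbounded eddy viscosities have mostly been studied in a simplified model, in which $u$ is a scalar and there is no pressure. For that model Gallou\"et, Lederer, Lewandowski, Murat and Tartar \cite{GLLMT} proved existence, and Dreyfuss \cite{D} obtained results on boundedness and smoothness. The truncation arguments available for a scalar $u$ do not apply to \eqref{sys}.

c) The closest work is that of Lederer and Lewandowski \cite{LL}. They consider the Stokes system with periodic boundary conditions, coupled with one equation for $k$, and a viscosity that is a concave unbounded function of $k$. They prove existence by means of a $W^{2,2}$ estimate. The idea of testing with $\Delta u$ and controlling the derivatives of $\nu$ through the equation for $k$ is theirs. Theorem \ref{thm1} is a local version that asks only for a form-bound. This lets us treat convection, walls, and a viscosity that depends on a second unknown $\omega$, which is a priori discontinuous.

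d) The literature on Kolmogorov's model deals mainly with the evolution problem. Global weak solutions were constructed in \cite{BM,MN}. Regular solutions are known for short time or small data, see \cite{CFS,KK}. We know of no earlier regularity theorem for its steady states with large data.

\medskip

\noindent\textbf{5.~On the proof of Theorem \ref{thm1}.} We test \eqref{oseen} with a divergence-free localization of $\Delta u$. In terms of $G=\sqrt\nu\,Du$, the leading term is $|\nabla G|^2-\frac14|\nabla\log\nu|^2|G|^2$. Its integral is coercive if $\delta<4$.

\medskip

\noindent\textbf{6.~On the proof of Theorem \ref{thm2}.} The Kirchhoff transform $\theta$ of $k$ is a supersolution of a uniformly elliptic equation. By the weak Harnack inequality, the averages of $\nu$ over balls are comparable to its infima. This is enough to prove that $\omega$ is H\"older continuous, by the logarithmic estimate of Nash and Moser \cite{N,M}; compare \cite{T1,FKS} for degenerate equations. Once $\omega$ is continuous, the leading coefficient of the equation for $\theta$ is close to $1$ on small balls. A second logarithmic estimate then gives $\nabla\log\nu\in\mathbf F_\delta$ with $\delta<4$. To pass from smooth viscosities to $\nu$ we use the fact, found in Kinzebulatov and Sem\"enov \cite{KiS}, that mollification preserves form-bounds. Theorem \ref{thm1} now puts the production term in $L^3$, which is subcritical.

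\medskip

\noindent\textbf{7.~On the proofs of Theorems 3A and 3B.} Under \eqref{wall}, the quantitative form of Theorem \ref{thm2} applies uniformly on all balls whose radius is comparable to their distance from the wall. It gives a H\"older bound on $\nu$ in $\bar\Omega$, after which linear theory and the Leray--Schauder theorem apply. For Theorem 3B we let the width of the damped layer tend to zero.

\tableofcontents

\section{Preliminaries}

The classical linear estimates (A1)--(A4) used below are stated in Appendix \ref{app}. Infima, suprema and oscillations are essential ones. We denote by $(h)_B$ the mean of $h$ over $B$, and by $\rho_\varepsilon$ the standard radial mollifier supported in $B_\varepsilon$.

\begin{lemma}
\label{lem_morrey}
Let $B$ be a ball of radius $r$ and let $\alpha>0$. Suppose that
$$
\int_{B\cap B(x,t)}|b|^2\leq At^{1+2\alpha}\quad\text{for all }x\in B,\ t\leq2r.
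$$
Then $\|b\zeta\|_2^2\leq C_\alpha Ar^{2\alpha}\|\nabla\zeta\|_2^2$ for all $\zeta\in C_c^\infty(B)$.
\end{lemma}

\begin{proof}
Put $W=\mathbf 1_B|b|^2$. Summation over dyadic annuli gives $(-\Delta)^{-1}W\leq C_\alpha Ar^{2\alpha}$ on $B$. By the Schur test, the same number bounds the norm of $W^{1/2}(-\Delta)^{-1}W^{1/2}$ in $L^2$. This is equivalent to the assertion.
\end{proof}

\begin{lemma}
\label{lem_dense}
Let $0<\nu\in L^1(B_4)$ satisfy $(\nu)_B\leq A\inf_B\nu$ for all balls $B\subset B_4$. Then $\rho_\varepsilon*\nu\leq CA\nu$ a.e.\,in $B_{4-\varepsilon}$. If $F\in L^2(\nu dx)$ has compact support in $B_4$, then $\rho_\varepsilon*F\to F$ in $L^2(\nu dx)$.
\end{lemma}

\begin{proof}
The first assertion is immediate. For small $\varepsilon$ it gives
$$
\langle\nu|\rho_\varepsilon*F|^2\rangle\leq\langle|F|^2\rho_\varepsilon*\nu\rangle\leq CA\langle\nu|F|^2\rangle.
$$
Convergence holds for continuous $F$, and so for all $F$ by density.
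\end{proof}

\section{Proof of Theorem \ref{thm1}}

Put
$$
b=\nabla\log\nu,\quad E=Du,\quad S=\nu E,\quad G=\sqrt\nu\,E,\quad\Gamma=\sqrt\nu\,\nabla u,\quad F=f-v\cdot\nabla u.
$$
Then $2\nabla\cdot S=\nabla p-F$, and
\begin{equation}
\label{factor}
\nu^{-\frac12}\partial_lS=\partial_lG+\tfrac12b_lG,\qquad\nu^{\frac12}\partial_lE=\partial_lG-\tfrac12b_lG.
\end{equation}
Fix $\xi\in C_c^\infty(B)$ with $0\leq\xi\leq1$ and $\xi=1$ on $B'$. Set
$$
\eta=\xi^3,\qquad X=\|\nabla(\eta G)\|_2,\qquad Y=\|(\eta+|\nabla\eta|)\Gamma\|_2.
$$
The form-bound, applied to the entries of $\eta G$, gives
\begin{equation}
\label{bG}
\||b|\eta G\|_2^2\leq\delta X^2+c_\delta Y^2.
\end{equation}
Since $\partial_j\partial_lu_i=\partial_jE_{il}+\partial_lE_{ij}-\partial_iE_{jl}$, we have $|\nabla^2u|\leq3|\nabla E|$. So \eqref{factor} and \eqref{bG} yield
\begin{equation}
\label{second}
\|\eta\nu^{-\frac12}\nabla S\|_2+\|\eta\nu^{\frac12}\nabla^2u\|_2\leq C(X+Y).
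\end{equation}

\begin{claim}
\label{cl_X}
$X\leq C(Y+\|\eta F\|_2)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_X}]
The field
$$
\Phi=-\curl(\eta^2\curl u)=\eta^2\Delta u-2\eta\nabla\eta\times\curl u
$$
is divergence-free and has compact support. Hence $2\langle\nabla\cdot S,\Phi\rangle=-\langle F,\Phi\rangle$. By \eqref{second} and $\nu\geq\nu_0$,
$$
\langle\nabla\cdot S,\eta^2\Delta u\rangle\leq C(X+Y)(Y+\|\eta F\|_2).
$$
Two integrations by parts give, with summation over repeated indices,
$$
\langle\partial_jS_{ij},\partial_l(\eta^2\partial_lu_i)\rangle=\langle\partial_lS_{ij},\partial_j(\eta^2\partial_lu_i)\rangle.
$$
By \eqref{second}, the terms in which $\eta$ is differentiated are bounded by $C(X+Y)Y$. As $S$ is symmetric, it follows that
$$
\langle\eta^2\partial_lS:\partial_lE\rangle\leq C(X+Y)(Y+\|\eta F\|_2).
$$
On the other hand, by \eqref{factor} and \eqref{bG},
$$
\langle\eta^2\partial_lS:\partial_lE\rangle=\|\eta\nabla G\|_2^2-\tfrac14\||b|\eta G\|_2^2\geq\big(1-\tfrac\delta4\big)X^2-C(X+Y)Y.
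$$
Since $\delta<4$, the claim follows from Young's inequality.
\end{proof}

Next, $\partial_l(\eta\Gamma)=\eta\sqrt\nu\,\partial_l\nabla u+\frac12b_l\eta\Gamma+(\partial_l\eta)\Gamma$. Applying the form-bound to the entries of $\eta\Gamma$, we get
$$
\big(1-\tfrac{\sqrt\delta}2\big)\|\nabla(\eta\Gamma)\|_2\leq C(X+Y).
$$
Therefore $R:=\|\nabla(\eta\Gamma)\|_2+\|\eta\sqrt\nu\,\nabla^2u\|_2$ satisfies
$$
R\leq C(Y+\|\eta F\|_2)\leq C\big(\|\xi^2\Gamma\|_2+\|f\|_2+\|v\|_6\|\eta\Gamma\|_3\big).
$$
By the Sobolev inequality, $\|\eta\Gamma\|_6\leq CR$. By H\"older's inequality,
$$
\|\xi^2\Gamma\|_2\leq\|\eta\Gamma\|_6^{3/5}\|\Gamma\|_{L^1(B)}^{2/5},\qquad\|\eta\Gamma\|_3\leq\|\eta\Gamma\|_6^{4/5}\|\Gamma\|_{L^1(B)}^{1/5}.
$$
Young's inequality now gives $R\leq C(\|\Gamma\|_{L^1(B)}+\|f\|_2)$, which proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem \ref{thm2}}

We prove a quantitative statement, in a form that can also be used near the wall. Consider in $B_{16}$ the system
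\begin{equation}
\label{locsys}
\begin{aligned}
-\nabla\cdot(2\nu Du)+v\cdot\nabla u+\nabla p&=f,\qquad\dv u=\dv v=0,\\
-\nabla\cdot(\mu_1\nabla k)+v\cdot\nabla k+Vk&=P,\\
-\nabla\cdot(\mu_2\nabla\omega)+v\cdot\nabla\omega&=g,
\end{aligned}
\end{equation}
with coefficients \eqref{visc}. Weak solutions are defined by (\textit{i})--(\textit{iv}), with $v\cdot\nabla k_n$ in place of $u\cdot\nabla k_n$ and with the given $V$. Assume that, for some $M\geq1$,
\begin{equation}
\tag{$H_M$}
\label{HM}
\begin{gathered}
V\geq0,\quad 0\leq P\leq2\nu|Du|^2,\quad M^{-1}\leq\omega,\chi\leq M,\quad|\nabla\chi|+|g|\leq M,\\
\|v\|_6+\|V\|_2+\|f\|_2+\|\nabla u\|_2+\|\sqrt\nu\,Du\|_2+\|k\|_1\leq M.
\end{gathered}
\end{equation}
In this section, \textit{generic} constants are those determined by $M$, $s$ and the $\nu_i$, $\sigma_i$. The constants $C,c,\alpha$ are generic, and $\simeq$ denotes comparability with generic constants.

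\begin{proposition}
\label{prop}
Every weak solution of \eqref{locsys} subject to \eqref{HM} satisfies
$$
\|\nabla^2u\|_{L^2(B_1)}+\|k\|_{C^\alpha(\bar B_1)}+\|\omega\|_{C^\alpha(\bar B_1)}\leq C.
$$
Moreover, either $k=0$ in $B_4$ or $\inf_{B_4}k>0$.
\end{proposition}

The proof occupies Sections \ref{s_harnack}--\ref{s_k}.

\subsection{Weak Harnack inequality for the viscosity}
\label{s_harnack}

Put $\ell=\chi/\omega$, so that $\nu_T=\ell k^s$ and $M^{-2}\leq\ell\leq M^2$. Given a number $\ell_0\in[M^{-2},M^2]$, define
$$
\Theta(t)=\nu_1t+\frac{\sigma_1\ell_0}{1+s}t^{1+s},\qquad\theta=\Theta(k),\qquad a=\frac{\mu_1}{\Theta'(k)},\qquad\hat v=\frac v{\Theta'(k)}.
$$
Then $a$ lies between $1$ and $\ell/\ell_0$. Also $|\hat v|\leq|v|/\nu_1$, $k\leq\theta/\nu_1$, and
\begin{equation}
\label{theta}
-\nabla\cdot(a\nabla\theta)+\hat v\cdot\nabla\theta+Vk=P.
\end{equation}
By (\textit{iv}), the functions $\theta_n=\Theta(k_n)\in W^{1,2}_\loc$ satisfy
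\begin{equation}
\label{super}
-\nabla\cdot(a\nabla\theta_n)+\hat v\cdot\nabla\theta_n+\nu_1^{-1}V\theta_n\geq0.
\end{equation}

\begin{claim}
\label{cl_A1}
For every ball $B\subset B_4$,
$$
(\nu^3)_B^{1/3}\leq C\inf_B\nu.
$$
Moreover, $\|\theta\|_{L^2(B_4)}+\|\nu\|_{L^3(B_4)}\leq C$, and either $k=0$ in $B_4$ or $\inf_{B_4}k>0$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_A1}]
Apply (A1) to \eqref{super} and let $n\to\infty$. This gives $(\theta^2)_B^{1/2}\leq C\inf_B\theta$. For $B=B_4$ we obtain the dichotomy. We also obtain the bound on $\theta$, because $\inf_{B_4}k\leq M$. Finally,
$$
\nu\simeq(1+k)^s\simeq(1+\theta)^{\frac s{1+s}},\qquad\frac{3s}{1+s}<2,
$$
so the bounds on $\nu$ follow from Jensen's inequality.
\end{proof}

Since $\mu_2\simeq\nu$, Claim \ref{cl_A1} and Lemma \ref{lem_dense} enlarge the class of test functions. Let $\varphi\in W^{1,2}$ have compact support in $B_4$. It is admissible in the equation for $\omega$ if $\sqrt\nu\,\nabla\varphi\in L^2$. It is admissible in the equation for $u$ if it is a divergence-free field with $\sqrt\nu\,D\varphi\in L^2$. (The convective terms are in $L^{3/2}$, so they cause no difficulty.)

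\subsection{Continuity of the frequency}

\begin{claim}
\label{cl_omega}
For all $x\in B_3$ and $r\leq\frac14$,
$$
\osc_{B(x,r)}\omega\leq Cr^\alpha,\qquad\int_{B(x,r)}|\nabla\omega|^2\leq Cr^{1+2\alpha}.
$$
The same bounds hold for $\ell$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_omega}]
Let $\omega_-$, $\omega_+$ be the infimum and the supremum of $\omega$ on $B(x,4r)$, and let $O=\omega_+-\omega_-$. One of the functions $\omega-\omega_-$, $\omega_+-\omega$ is at least $O/2$ on at least half of $B(x,2r)$. Let $h$ be this function plus $r^2$, and put
$$
Z=1+\log\frac{O+r^2}h\geq1.
$$
Then $Z\leq1+\log2$ on at least half of $B(x,2r)$.

Rescale $B(x,4r)$ to $B_4$, and divide the equation for $\omega$ by $\inf_{B(x,4r)}\mu_2\geq\nu_2$. In the new variables,
$$
-\nabla\cdot(\mu\nabla h)+\bar v\cdot\nabla h=\bar g,\qquad\mu\geq1,\qquad|\bar g|\leq Cr^2\leq Ch.
$$
By Claim \ref{cl_A1} and \eqref{HM}, the function $H=\mu+|\bar v|^2$ satisfies $\|H\|_{L^3(B_4)}\leq C$.

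Test with $\eta^2Z^q/h$, where $q\geq0$ and $\eta\in C_c^\infty(B_3)$. As $\nabla h/h=-\nabla Z$, we get
$$
\langle\mu\eta^2(Z^q+qZ^{q-1})|\nabla Z|^2\rangle=-2\langle\mu\eta Z^q\nabla Z\cdot\nabla\eta\rangle-\langle\eta^2Z^q(\bar v\cdot\nabla Z+\bar g/h)\rangle.
$$
Hence, by Young's inequality and $\mu\geq1$,
\begin{equation}
\label{logest}
\langle\eta^2Z^q|\nabla Z|^2\rangle\leq C\langle H(\eta^2+|\nabla\eta|^2)Z^q\rangle,
\end{equation}
with $C$ independent of $q$.

Taking $q=0$ gives $\|\nabla Z\|_{L^2(B_2)}\leq C$. Since $Z\leq1+\log2$ on half of $B_2$, the Sobolev--Poincar\'e inequality yields $\|Z\|_{L^6(B_2)}\leq C$. Taking $q=2\kappa-2$ with $\kappa\geq1$, and using $Z\geq1$ and $\|H\|_3\leq C$, we find
$$
\|\eta Z^\kappa\|_6\leq C\kappa\|\eta\|_{C^1}\|Z^\kappa\|_{L^3({\rm supp}\,\eta)}.
$$
With $\kappa=2^j$ and $r_j=1+2^{-j}$, this becomes
$$
\|Z\|_{L^{6\kappa}(B_{r_j})}\leq(C4^j)^{1/\kappa}\|Z\|_{L^{3\kappa}(B_{r_{j-1}})},\qquad j=1,2,\dots
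$$
Iteration gives $\sup_{B_1}Z\leq C$.

In the original variables this says that $h\geq cO$ on $B(x,r)$. Therefore
$$
\osc_{B(x,r)}\omega\leq(1-c)\osc_{B(x,4r)}\omega+r^2,
$$
and the first bound follows by iteration, with some $\alpha\in\,]0,1[$. For the second bound, note that $|\nabla\omega|=h|\nabla Z|\leq(O+r^2)|\nabla Z|$. So \eqref{logest} with $q=0$ gives
$$
\int_{B(x,r)}|\nabla\omega|^2\leq Cr(O+r^2)^2\leq Cr^{1+2\alpha}.
$$
The bounds for $\ell=\chi/\omega$ follow from these and \eqref{HM}.
\end{proof}

\subsection{Form-bound for $\nabla\log\nu$}

\begin{claim}
\label{cl_form}
There are generic $r_0\in\,]0,\frac18]$ and $\delta<4$ such that, for every $x_0\in\bar B_2$,
\begin{equation}
\label{form}
\|\zeta\nabla\log\nu\|_2^2\leq\delta\|\nabla\zeta\|_2^2,\qquad\zeta\in C_c^\infty(B(x_0,r_0)).
\end{equation}
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_form}]
If $k=0$ in $B_4$, then $\nu$ is constant there. So assume that $\inf_{B_4}k>0$. Let $r\leq\frac18$ and $\zeta\in C_c^\infty(B(x_0,r))$, and choose $\ell_0=\ell(x_0)$. By Claim \ref{cl_omega},
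\begin{equation}
\label{aclose}
|a-1|\leq Cr^\alpha\quad\text{on }B(x_0,r).
\end{equation}
Testing \eqref{super} with $\zeta^2/\theta_n$, we obtain
$$
\langle a\zeta^2|\nabla\log\theta_n|^2\rangle\leq\langle\zeta\nabla\log\theta_n,2a\nabla\zeta+\zeta\hat v\rangle+\nu_1^{-1}\langle V\zeta^2\rangle.
$$
By the H\"older and Sobolev inequalities,
$$
\|\zeta\hat v\|_2\leq Cr^{\frac12}\|\nabla\zeta\|_2,\qquad\langle V\zeta^2\rangle\leq Cr^{\frac12}\|\nabla\zeta\|_2^2.
$$
We solve the resulting quadratic inequality and let $n\to\infty$. This gives
\begin{equation}
\label{logtheta}
\|\zeta\nabla\log\theta\|_2\leq(2+o(1))\|\nabla\zeta\|_2,
\end{equation}
where $o(1)\to0$ as $r\to0$ at a generic rate.

Now $\nabla\log\nu=\frac{\nu_T}\nu(s\nabla\log k+\nabla\log\ell)$, and
$$
\nabla\log k=\psi(\ell_0k^s)\nabla\log\theta,\qquad\psi(y):=\frac{\nu_1+\sigma_1y/(1+s)}{\nu_1+\sigma_1y}.
$$
The function $\psi$ is decreasing, and $\ell_0k^s\geq M^{-4}\nu_T$. Hence
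$$
|\nabla\log\nu|\leq\gamma|\nabla\log\theta|+|\nabla\log\ell|,\qquad\gamma:=\sup_{y\geq0}\frac{sy}{\nu_0+y}\,\psi(M^{-4}y).
$$
The function under the supremum is continuous, is less than $1$, and tends to $\frac s{1+s}$ at infinity. Thus $\gamma<1$.

By Claim \ref{cl_omega} and Lemma \ref{lem_morrey}, $\|\zeta\nabla\log\ell\|_2\leq Cr^\alpha\|\nabla\zeta\|_2$. Together with \eqref{logtheta}, this gives
$$
\|\zeta\nabla\log\nu\|_2\leq(2\gamma+o(1))\|\nabla\zeta\|_2.
$$
So \eqref{form} holds with $\delta=(1+\gamma)^2$ if $r_0$ is small.
\end{proof}

\subsection{A posteriori estimate of the velocity}

\begin{claim}
\label{cl_u}
$\|\nabla^2u\|_{L^2(B_2)}+\|P\|_{L^3(B_2)}\leq C$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_u}]
Fix $x_0\in\bar B_2$. Let $B=B(x_0,r_0/2)$, $B'=B(x_0,r_0/4)$, and put
$$
\nu^\varepsilon=\exp(\rho_\varepsilon*\log\nu),\qquad v^\varepsilon=\rho_\varepsilon*v,\qquad f^\varepsilon=\rho_\varepsilon*f,\qquad\varepsilon<r_0/2.
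$$
By Jensen's inequality and Lemma \ref{lem_dense}, $\nu_0\leq\nu^\varepsilon\leq\rho_\varepsilon*\nu\leq C\nu$ in $B$. Also $\nu^\varepsilon\to\nu$ a.e. Since $|\nabla\log\nu^\varepsilon|^2\leq\rho_\varepsilon*|\nabla\log\nu|^2$, averaging \eqref{form} over the translates of $\zeta$ shows that
$$
\nabla\log\nu^\varepsilon\in\mathbf F_\delta(B),\qquad c_\delta=0.
$$

Let $\mathcal V$ be the space of divergence-free fields in $W_0^{1,2}(B)$. On $\mathcal V$ we have $2\|D\varphi\|_2^2=\|\nabla\varphi\|_2^2$ and $\langle v^\varepsilon\cdot\nabla\varphi,\varphi\rangle=0$. So the Lax--Milgram theorem gives $\varphi^\varepsilon\in\mathcal V$ such that $u^\varepsilon=u+\varphi^\varepsilon$ solves \eqref{oseen} in $B$ with data $\nu^\varepsilon,v^\varepsilon,f^\varepsilon$. This solution is smooth in $B$. Testing with $\varphi^\varepsilon$, and using $\nu^\varepsilon\leq C\nu$ and \eqref{HM}, we get
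$$
\|\nabla u^\varepsilon\|_{L^2(B)}+\|\sqrt{\nu^\varepsilon}Du^\varepsilon\|_{L^2(B)}\leq C.
$$
By Claim \ref{cl_A1}, it follows that $\|\sqrt{\nu^\varepsilon}\nabla u^\varepsilon\|_{L^1(B)}\leq C$. So Theorem \ref{thm1} yields
\begin{equation}
\label{ueps}
\|\nabla^2u^\varepsilon\|_{L^2(B')}+\|\sqrt{\nu^\varepsilon}\nabla u^\varepsilon\|_{L^6(B')}\leq C.
\end{equation}

Along a sequence, $\varphi^\varepsilon\to\varphi$ weakly in $\mathcal V$. We show that $\varphi=0$. Since $\sqrt{\nu^\varepsilon}\to\sqrt\nu$ in $L^2(B)$, the bounded sequence $\sqrt{\nu^\varepsilon}Du^\varepsilon$ converges weakly in $L^2(B)$ to $\sqrt\nu\,D(u+\varphi)$. In particular, $\sqrt\nu\,D\varphi\in L^2$. By dominated convergence, $\sqrt{\nu^\varepsilon}D\varphi\to\sqrt\nu\,D\varphi$ strongly in $L^2$. Test the equation for $u^\varepsilon$ with $\varphi$ and pass to the limit:
$$
2\langle\nu D(u+\varphi):D\varphi\rangle+\langle v\cdot\nabla(u+\varphi),\varphi\rangle=\langle f,\varphi\rangle.
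$$
The field $\varphi$, extended by zero, is admissible in the equation for $u$. Subtracting that equation, we find $\langle\nu|D\varphi|^2\rangle=0$. Thus $\varphi=0$.

By weak lower semicontinuity, \eqref{ueps} holds for $u$ and $\nu$. It remains to cover $\bar B_2$ by a generic number of balls $B'$ and to use $P\leq2\nu|\nabla u|^2$.
\end{proof}

\subsection{Continuity of the turbulent energy}
\label{s_k}

We first check that $\theta\in W^{1,2}_\loc(B_2)$. This property does not depend on $\ell_0$, so near $x_0\in B_2$ we take $\ell_0=\ell(x_0)$. By \eqref{aclose}, on a small ball $B$ centered at $x_0$ the operator $\nabla\cdot a\nabla$ is a small perturbation of $\Delta$. It is therefore a bijection $W_0^{1,q}(B)\to W^{-1,q}(B)$ for $q=\frac43$, $\frac{12}7$ and $2$.

For $\eta\in C_c^\infty(B)$, equation \eqref{theta} gives
$$
-\nabla\cdot(a\nabla(\eta\theta))=\eta(P-\hat v\cdot\nabla\theta-Vk)-a\nabla\theta\cdot\nabla\eta-\nabla\cdot(a\theta\nabla\eta).
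$$
Suppose that $\theta\in W^{1,q}_\loc(B)$ with $\frac43\leq q<2$. Then $\hat v\cdot\nabla\theta$ and $Vk$ are in $L^{q_0}_\loc$, where $\frac1{q_0}=\frac1q+\frac16<1$. So the right-hand side is in $W^{-1,q_1}(B)$, where $\frac1{q_1}=\frac1q-\frac16$. By (\textit{ii}) we may start with $q=\frac43$. One step gives $\theta\in W^{1,12/7}_\loc(B)$, and a second step gives $\theta\in W^{1,2}_\loc(B)$.

Now write $Vk=\hat V\theta$ with $0\leq\hat V\leq V/\nu_1$, and apply (A1) to \eqref{theta}. By Claims \ref{cl_A1} and \ref{cl_u}, $\|\theta\|_{C^\alpha(\bar B_1)}\leq C$. Since $\Theta'\geq\nu_1$, the same bound holds for $k$. Together with Claims \ref{cl_A1}, \ref{cl_omega} and \ref{cl_u}, this proves Proposition \ref{prop}. \qed

\subsection{Smoothness}

Let $(u,k,\omega)$ be a weak solution of \eqref{sys}. Let $B(x_0,16r)\Subset\Omega$ and $\lambda>0$. Define the following functions of $y\in B_{16}$, the right-hand sides being evaluated at $x_0+ry$:
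\begin{equation}
\label{scale}
\begin{gathered}
\tilde u=\lambda^{\frac12}u,\qquad\tilde k=\lambda k,\qquad\tilde\omega=\omega,\qquad\tilde\chi=\lambda^{-s}\chi,\\
v=ru,\qquad\tilde f=\lambda^{\frac12}r^2f,\qquad V=r^2\beta_1\omega k^{1-s},\qquad g=-r^2\beta_2\omega^2.
\end{gathered}
\end{equation}
The values of $\nu_T$ are unchanged, and $(\tilde u,\tilde k,\tilde\omega)$ solves \eqref{locsys} with force $\tilde f$ and $P=2(\nu_T+\iota\nu_0)|D\tilde u|^2$.

Take $\lambda=1$. By (\textit{i}) and (\textit{ii}), hypothesis \eqref{HM} holds for some $M$. So Proposition \ref{prop} shows that $k,\omega\in W^{1,2}_\loc$ are locally H\"older continuous and that $u\in W^{2,2}_\loc\subset C^{1/2}_\loc$. It also shows that the closed set $\{k=0\}$ is open. Hence $k>0$ or $k\equiv0$.

In either case the coefficients \eqref{visc} are locally as regular as $k$ and $\omega$. By the interior form of (A2), $u\in C^{1,\alpha}_\loc$, and then $k,\omega\in C^{1,\alpha}_\loc$. Each repetition gains one derivative. This proves Theorem \ref{thm2}. \qed

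\section{Proof of Theorem 3A}

For $t\in[0,1]$, let $(S_t)$ be the problem obtained from \eqref{sys}, \eqref{bc} by two changes. First, multiply by $t$ the three convective terms, $f$, $\beta_1$, $\beta_2$ and the right-hand side of the equation for $k$. Second, replace $k_b$, $\omega_b$ by
$$
k_b^t=1-t+tk_b,\qquad\omega_b^t=1-t+t\omega_b.
$$
In Sections \ref{s_energy} and \ref{s_wall}, $(u,k,\omega)\in C^\infty(\bar\Omega)$ is any solution of $(S_t)$ with $k,\omega>0$. The constants there do not depend on $t$ or on the solution.

\subsection{Energy bounds}
\label{s_energy}

Let $T_n(y)=(-n)\vee y\wedge n$.

\begin{claim}
\label{cl_energy}
We have $C^{-1}\leq\omega\leq C$, $\|k\|_q\leq C_q$ for $q<3$, and
$$
\|\nabla u\|_2+\|\sqrt\nu\,Du\|_2+\|\nabla\omega\|_2\leq C,\qquad\|\nabla T_n(k-k_b^t)\|_2^2\leq Cn\quad(n\geq1).
$$
The constants depend on $\chi$ and $k_b$ only through upper bounds on $\|\chi\|_\infty$ and $\|k_b\|_{C^1}$.
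\end{claim}

\begin{proof}[Proof of Claim \ref{cl_energy}]
The bounds on $u$ follow from $2\langle\nu|Du|^2\rangle=t\langle f,u\rangle$.

By the maximum principle, $\omega\leq\max\omega_b^t$. The function $z=\log(\min\omega_b^t/\omega)$ is non-positive on $\partial\Omega$ and satisfies
\begin{equation}
\label{loglower}
-\nabla\cdot(\mu_2\nabla z)+tu\cdot\nabla z=t\beta_2\omega-\mu_2|\nabla z|^2\leq C.
\end{equation}
So $z\leq C$ by (A3), which is the lower bound on $\omega$.

The right-hand side of the equation for $k$ is bounded in $L^1$. Put $k^*=\max k_b^t$. Testing with $T_n((k-k^*)_+)$ gives $\|\nabla T_n((k-k^*)_+)\|_2^2\leq Cn$. By (A4), $\|k\|_q\leq C_q$ for $q<3$. In particular, $\mu_1$, $\mu_2$ and $k^{2-s}$ are bounded in $L^1$.

Finally, test the two scalar equations with $T_n(k-k_b^t)$ and $\omega-\omega_b^t$. Since $\dv u=0$, the convective terms reduce to $t\langle u\cdot\nabla k_b^t,T_n(k-k_b^t)\rangle$ and $t\langle u\cdot\nabla\omega_b^t,\omega-\omega_b^t\rangle$. Young's inequality then gives
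$$
\langle\mu_1|\nabla T_n(k-k_b^t)|^2\rangle\leq C(n+\langle\mu_1\rangle),\qquad\langle\mu_2|\nabla\omega|^2\rangle\leq C(1+\langle\mu_2\rangle).
$$
This proves the remaining bounds.
\end{proof}

\subsection{A priori bounds up to the wall}
\label{s_wall}

\begin{claim}
\label{cl_wall}
There is $\epsilon>0$ such that $\|\nu_T\|_{C^\epsilon(\bar\Omega)}\leq C$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl_wall}]
Let $x_0\in\Omega$. We use \eqref{scale} with
$$
r=d(x_0)/32,\qquad\lambda=\chi(x_0)^{1/s}\leq Cr^{m/s},
$$
and with an extra factor $t$ in $v$, $\tilde f$, $V$, $g$ and $P$. By \eqref{wall}, the functions $\tilde\chi^{\pm1}$ and $\nabla\tilde\chi$ are bounded on $B_{16}$, uniformly in $x_0$. Since $m>s$, we can fix $q<3$ so that $\tau:=\frac ms-\frac3q>0$. By Claim \ref{cl_energy}, the norms over $B_{16}$ satisfy
$$
\|\nabla\tilde u\|_2^2+\|\sqrt\nu\,D\tilde u\|_2^2\leq C\lambda r^{-1}\leq C,\qquad\|v\|_6+\|V\|_2\leq Cr^{\frac12},
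$$
$$
\|\tilde k\|_1\leq C\lambda r^{-3/q}\leq Cr^\tau.
$$
The functions $\tilde f$ and $g$ are bounded. So \eqref{HM} holds with $M$ independent of $x_0$.

By Proposition \ref{prop}, $\tilde k$ and $\tilde\omega$ are bounded in $C^\alpha(\bar B_1)$. Interpolation with the $L^1$ bound gives $\tilde k(0)\leq Cr^{\tau\alpha/(3+\alpha)}$. Recall that $\nu_T=\tilde\chi\tilde k^s/\tilde\omega$. Therefore, for some $\epsilon>0$,
$$
\nu_T(x_0)\leq Cd(x_0)^{2\epsilon},\qquad|\nu_T(x)-\nu_T(x_0)|\leq C\Big(\frac{|x-x_0|}{d(x_0)}\Big)^{2\epsilon}\quad\text{if }|x-x_0|\leq r.
$$
The first inequality shows that $\nu_T$ is bounded, so the second extends to all $x\in\Omega$. If $d(x)\leq d(x_0)$, the first inequality also gives $|\nu_T(x)-\nu_T(x_0)|\leq Cd(x_0)^{2\epsilon}$. The geometric mean of the two bounds on this difference is $C|x-x_0|^\epsilon$.
\end{proof}

\begin{claim}
\label{cl_C2}
$\|u\|_{C^2(\bar\Omega)}+\|\log k\|_{C^2(\bar\Omega)}+\|\log\omega\|_{C^2(\bar\Omega)}\leq C$.
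\end{claim}

\begin{proof}[Proof of Claim \ref{cl_C2}]
By Claim \ref{cl_wall}, (A2) applies with uniform constants. We have $u\cdot\nabla u=\nabla\cdot(u\otimes u)$, and $u\otimes u$ is bounded in $L^3$. Hence $u$ is bounded, successively, in $W^{1,3}$, in every $W^{1,q}$, and in $C^{1,\epsilon}$.

The production term is now bounded, so $k\leq C$ by (A3). The computation \eqref{loglower}, repeated for $\log(\min k_b^t/k)$, gives $k\geq C^{-1}$. By (A2), $k$ and $\omega$ are bounded in $C^{1,\epsilon}$, and so are $\nu$, $\mu_1$, $\mu_2$. One more application of (A2) bounds $u$, $k$ and $\omega$ in $C^{2,\epsilon}$.
\end{proof}

\subsection{Existence}

Let $\mathcal X$ be the Banach space of triples $(\bar u,\log\bar k,\log\bar\omega)$ in $C^{1,1/2}(\bar\Omega)$ with $\dv\bar u=0$ and $\bar u=0$ on $\partial\Omega$. For such a triple define $\bar\nu_T$, $\bar\nu$, $\bar\mu_i$ by \eqref{visc}, and solve the linear problems
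\begin{align*}
-\nabla\cdot(2\bar\nu Du)+\nabla p&=t(f-\bar u\cdot\nabla\bar u),\qquad\dv u=0,\\
-\nabla\cdot(\bar\mu_1\nabla k)+t\bar u\cdot\nabla k+t\beta_1\bar\omega\bar k^{1-s}k&=2t(\bar\nu_T+\iota\nu_0)|D\bar u|^2,\\
-\nabla\cdot(\bar\mu_2\nabla\omega)+t\bar u\cdot\nabla\omega+t\beta_2\bar\omega\omega&=0,
\end{align*}
with boundary values $0$, $k_b^t$, $\omega_b^t$. They have unique solutions $u,k,\omega\in C^{2,1/2}(\bar\Omega)$. By the maximum principle, $k,\omega>0$. The argument of \eqref{loglower} bounds $k$ and $\omega$ away from zero, uniformly in $t$ and on bounded subsets of $\mathcal X$. Hence
$$
\mathcal T_t(\bar u,\log\bar k,\log\bar\omega):=(u,\log k,\log\omega)
$$
defines a continuous compact map $[0,1]\times\mathcal X\to\mathcal X$, and $\mathcal T_0=0$.

By the Leray--Schauder theorem \cite[Theorem 11.6]{GT}, $\mathcal T_1$ has a fixed point provided that the fixed points of all the $\mathcal T_t$ form a bounded set. A fixed point of $\mathcal T_t$ solves $(S_t)$ and is in $C^\infty(\bar\Omega)$ by (A2). So the required bound is Claim \ref{cl_C2}. This proves Theorem 3A. \qed

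\section{Proof of Theorem 3B}

Fix $\varrho\in C^\infty(\bar\Omega)$ that is positive in $\Omega$ and equals $d$ near $\partial\Omega$. Put
$$
\chi_j=(1-e^{-j\varrho})^2\chi,\qquad j=1,2,\dots
$$
Each $\chi_j$ satisfies \eqref{wall} with $m=2$. Moreover, $\chi_j\leq\chi$ and $\chi_j\to\chi$ in $C^1_\loc(\Omega)$. Let $(u_j,k_j,\omega_j)$ be a solution given by Theorem 3A for the data $\chi_j$ and $k_b+\frac1j$.

Claim \ref{cl_energy} holds uniformly in $j$. Hence $u_j$ and $\omega_j-\omega_b$ are bounded in $W_0^{1,2}(\Omega)$. By (A4), $k_j-k_b-\frac1j$ is bounded in $W_0^{1,q}(\Omega)$ for every $q<\frac32$.

Let $B(x_0,16r)\Subset\Omega$. After the scaling \eqref{scale} with $\lambda=1$, hypothesis \eqref{HM} holds with $M$ independent of $j$. By Proposition \ref{prop}, $u_j$ is bounded in $W^{2,2}_\loc(\Omega)$, and $k_j$, $\omega_j$ are locally bounded and equicontinuous. The last bound of Claim \ref{cl_energy} then shows that $k_j$ is bounded in $W^{1,2}_\loc(\Omega)$.

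Thus, along a subsequence, $u_j\to u$ strongly in $W^{1,2}_\loc$, while $k_j\to k$ and $\omega_j\to\omega$ locally uniformly and weakly in $W^{1,2}_\loc$. This suffices to pass to the limit in every term of \eqref{sys}, including the production term; the pressure is recovered by de Rham's theorem. Since $k\in W^{1,2}_\loc\cap L^\infty_\loc$, the limit is a weak solution. By Theorem \ref{thm2}, it is smooth in $\Omega$.

The boundary conditions are preserved under weak convergence in $W_0^{1,2}(\Omega)$ and $W_0^{1,q}(\Omega)$. The bounds on $\omega^{\pm1}$ and $\langle\nu|Du|^2\rangle$ follow from Claim \ref{cl_energy} and Fatou's lemma. This proves Theorem 3B. \qed

\appendix

\section{Linear estimates}
\label{app}

The dimension is three. In (A2)--(A4), $\Omega$ is a bounded domain with $C^\infty$ boundary.

\medskip

\noindent\textbf{(A1)} (Weak Harnack inequality and H\"older estimate; \cite{St,T2}, see also \cite[Ch.\,8]{GT}.) Let
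$$
L=-\nabla\cdot a\nabla+w\cdot\nabla+W,\qquad A^{-1}\leq a\leq A,\qquad\|w\|_6+\|W\|_2\leq A.
$$
If $r\leq4$, $0\leq\theta\in W^{1,2}_\loc(B(x,4r))$ and $L\theta\geq0$, then
$$
(\theta^2)^{1/2}_{B(x,r)}\leq C\inf_{B(x,r)}\theta.
$$
If $\theta\in W^{1,2}_\loc(B_2)$ and $L\theta=P$, then
$$
\|\theta\|_{C^\alpha(\bar B_1)}\leq C\big(\|\theta\|_{L^2(B_2)}+\|P\|_{L^3(B_2)}\big).
$$
The constants $C$ and $\alpha>0$ depend only on $A$.

\medskip

\noindent\textbf{(A2)} ($L^q$ and Schauder estimates; \cite{ADN,GM,GT}.) Let $j\geq0$, $0<\alpha<1$ and $0<\nu_0\leq\nu\in C^{j,\alpha}(\bar\Omega)$. Let $u\in W_0^{1,2}(\Omega)$ solve
$$
-\nabla\cdot(2\nu Du)+\nabla p=\nabla\cdot F,\qquad\dv u=0.
$$
Then
$$
\|u\|_{W^{1,q}}\leq C_q\|F\|_q\quad(2\leq q<\infty),\qquad\|u\|_{C^{j+1,\alpha}}\leq C\|F\|_{C^{j,\alpha}}.
$$
The constants depend on $\nu$ only through $\nu_0$ and $\|\nu\|_{C^{j,\alpha}}$. (Freezing $\nu$ at a point gives the ordinary Stokes system.)

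Similarly, bounded $W^{1,2}$ solutions of $-\nabla\cdot(\nu\nabla z)+w\cdot\nabla z+Wz=P$ with smooth Dirichlet data are estimated in $C^{j+1,\alpha}$. Here $w,W,P\in L^\infty$ if $j=0$, and $w,W,P\in C^{j-1,\alpha}$ if $j\geq1$. The corresponding interior regularity statements hold without boundary conditions.

\medskip

\noindent\textbf{(A3)} (\cite{St}.) Let $\mu\geq\mu_0>0$ and $w$ be in $C^1(\bar\Omega)$, with $\dv w=0$. Let $z\in C^2(\bar\Omega)$ satisfy $z\leq0$ on $\partial\Omega$ and $-\nabla\cdot(\mu\nabla z)+w\cdot\nabla z\leq A$, where $A\geq0$. Then $z\leq C(\Omega)A/\mu_0$. (The drift disappears upon testing with $(z-h)_+$, $h\geq0$.)

\medskip

\noindent\textbf{(A4)} (\cite{BG}.) Let $z\in W_0^{1,2}(\Omega)$ satisfy $\|\nabla T_n(z)\|_2^2\leq An$ for all $n\geq1$. Then $\|z\|_{W^{1,q}}\leq C(A,q,\Omega)$ for every $q<\frac32$. Consequently, $z$ is bounded in $L^q$ for every $q<3$.

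\end{document}
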